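\documentclass[a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\Pow}{\mathbb{P}}
\newcommand{\alg}{\mathcal{B}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\id}{\mathsf{id}}

\title{Choice Hierarchies as Sets of Questions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short elementary proof of the theorem of Galeazzi and
Marti \cite{GM} that the coherent hierarchies of choice functions form a
universal choice structure. We show that a hierarchy is an arbitrary subset
of an inductively defined set of yes/no questions. The structure map then
becomes the identity, and universality becomes a definition by recursion.
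\end{abstract}

\section{Introduction}

This paper concerns the description of players who are uncertain about each
other and whose choices need not maximize any preference relation. For such
players \cite{GM} introduce choice structures, in which a type determines a
choice function over acts that depend on the action and the type of the
opponent. Their main theorem has two parts. The coherent hierarchies of
choice functions form a choice structure whose structure maps are
isomorphisms, and every choice structure has exactly one morphism into it.
We give a new proof of both parts, Theorems~\ref{iso} and~\ref{terminal}
below, for arbitrary outcome sets and arbitrary spaces of actions. This is
the full generality of \cite[Remark~3]{GM}.

The proof starts from the observation that a choice function is a list of
answers to the questions ``is $f$ chosen from the menu $K$?'', and that
every list of answers is allowed. We therefore build the questions first.
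A question for one player concerns bets on the opponent's action and on
finitely many of the opponent's answers, so the set of all questions is an
increasing union. Its subsets are exactly the coherent hierarchies. The
argument takes about a page and a half and relies on no outside results.

Subsections~\ref{literature} and~\ref{example} discuss earlier work and
illustrate the idea. Section~\ref{prelim} fixes the definitions and
Section~\ref{structures} states the main theorem. We also recover the
results of \cite{GM} on non-redundancy (Section~\ref{nonred}) and on
preference structures (Section~\ref{preferences}), without the finiteness
assumptions made there. Section~\ref{discussion} compares the two
constructions. The proofs are in the appendix.

\subsection{Related literature}\label{literature}

Universal spaces of probabilistic beliefs were constructed by \cite{MZ} and
\cite{BD}, and universal spaces of preferences by \cite{EW}, \cite{DT} and
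\cite{GHL}. The closest work is \cite{GM}, from which we take the framework
and the statements. Their proof, the only earlier one known to us, shows
that the choice functor preserves certain limits and then runs the terminal
sequence construction, for which see \cite{Wor}. We keep one of its ideas,
which they trace to \cite{DT}: an act with finite range depends on only
finitely much of a hierarchy.

Describing a type by the statements that it satisfies is the method of
\cite{HS}, developed further in \cite{MV} and \cite{Mei}. Obtaining a
terminal coalgebra from an initial algebra of formulas is likewise a known
pattern in coalgebraic logic \cite{Kur,Lev,BBH}. Its most familiar instance
is the terminal automaton, whose states are all sets of words. Our proof
follows this pattern. For type spaces, however, one ordinarily has to single
out the sets of statements that are consistent, or that some type satisfies.
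What we add is a family of statements about choices for which this step is
unnecessary, because every set of them is a hierarchy.

\subsection{A motivational example}\label{example}

Call the players Ida and Joe, as in \cite{GM}. Suppose that Joe has two
actions $l$ and $r$ and that the outcomes are $0$ and $1$. There are four
acts that depend on Joe's action, among them the bets $f_l$ on $l$ and $f_r$
on $r$. Each act lies in eight menus, so there are $32$ first-order
questions for Ida. One of them is
\[
 q:\quad\mbox{is $f_l$ chosen from $\{f_l,f_r\}$?}
\]
Her first-order attitudes are the $2^{32}$ sets of such questions.

Now let $g$ be the act that pays Joe $1$ if Ida answers yes to $q$, and $0$
otherwise. Whether he chooses $g$ from $\{g,1-g\}$ is a second-order
question. His first-order questions reappear at the second level, as those
whose acts ignore Ida's answers. Coherence demands that he answer these as
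before, and it leaves the new questions free. A coherent hierarchy thus
consists of one answer to each question.

\section{Preliminaries}\label{prelim}

This section recalls the setting of \cite{GM} and records two facts about
powersets.

\subsection{Uncertainty spaces}\label{spaces}

An \emph{uncertainty space}, or \emph{space}, is a set with an algebra of
subsets, called \emph{events}. Only finite Boolean operations are used in
generating an algebra. A function is \emph{measurable} if preimages of
events are events, and it suffices to check this on generators. An
\emph{isomorphism} is a measurable bijection with measurable inverse.

The \emph{limit} of a sequence of measurable functions
$\xi_n:X_{n+1}\to X_n$, $n\geq0$, is the set of sequences $(x_n)_n$ with
$x_n\in X_n$ that are \emph{coherent}, meaning that $\xi_n(x_{n+1})=x_n$ for
all $n$. Products and limits carry the smallest algebra that makes their
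projections measurable. When the space $A$ is clear from the context we
abbreviate $\id_A\times\varphi$ to $\bar\varphi$.

We regard the powerset $\Pow S$ of a set $S$ as a space, with the algebra
generated by the sets $\{x\subseteq S\mid s\in x\}$ for $s\in S$. For
$D\subseteq S$ the \emph{restriction} $r_D:\Pow S\to\Pow D$ is the
measurable function $x\mapsto x\cap D$.
\begin{itemize}
\item[(P1)] A measurable function $\varphi:T\to\Pow S$ amounts to an
arbitrary family $(E_s)_{s\in S}$ of events in $T$, via
$E_s=\{t\mid s\in\varphi(t)\}$. Indeed, the $E_s$ are the preimages of the
generators.
\item[(P2)] If $S$ is the union of $S_0\subseteq S_1\subseteq\cdots$, then
$x\mapsto(x\cap S_n)_n$ is an isomorphism from $\Pow S$ to the limit of the
restrictions $\Pow S_{n+1}\to\Pow S_n$. Indeed, its inverse is
$(x_n)_n\mapsto\bigcup_n x_n$, and for $s\in S_n$ the generator
``$s\in x$'' corresponds to the generator ``$s\in x_n$''.
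\end{itemize}

\subsection{Savage acts}

Let $Z$ be any non-empty set of outcomes. An \emph{act} on a space $X$ is a
function $f:X\to Z$ with finite range whose fibres are events. A \emph{menu}
is a finite set of acts. If $\varphi:X\to Y$ is measurable and $K$ is a menu
on $Y$, then $K\circ\varphi=\{g\circ\varphi\mid g\in K\}$ is a menu on $X$.

\subsection{Choice functions over Savage acts}

A \emph{choice function} over the acts on $X$ assigns to each menu $K$ a
subset $C(K)\subseteq K$. The space $\Gamma X$ consists of all such
functions, with the algebra generated by the sets
$B^K_L=\{C\mid C(K)\subseteq L\}$ for menus $L\subseteq K$. A measurable
$\varphi:X\to Y$ induces a function $\Gamma\varphi:\Gamma X\to\Gamma Y$ by
\[
 \Gamma\varphi(C)(K)=\{f\in K\mid f\circ\varphi\in C(K\circ\varphi)\}.
\]
This function is measurable, as will be evident from Lemma~\ref{answers}.

\section{Choice structures}\label{structures}

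There are two players $i$ and $j$, whose actions form arbitrary spaces $A_i$
and $A_j$. Every definition and claim is also meant with $i$ and $j$
exchanged, and every induction treats both players together.

\subsection{Choice structures}

\begin{definition}
A \emph{choice structure} $\X=(T_i,T_j,\theta_i,\theta_j)$ gives each player
a space $T_i$ of types and a measurable function
$\theta_i:T_i\to\Gamma(A_j\times T_j)$. A \emph{morphism} $\alpha:\X\to\X'$
gives each player a measurable function $\alpha_i:T_i\to T'_i$, subject to
\[
 \theta'_i\circ\alpha_i=\Gamma\bar\alpha_j\circ\theta_i .
\]
\end{definition}

\subsection{Choice hierarchies and the universal choice structure}
\label{hierarchies}

Let $\Omega_{i,0}$ be a one-point space and
$\Omega_{i,n+1}=\Gamma(A_j\times\Omega_{j,n})$. The \emph{coherence maps}
$\xi_{i,n}:\Omega_{i,n+1}\to\Omega_{i,n}$ are the constant function
$\xi_{i,0}$ and $\xi_{i,n+1}=\Gamma\bar\xi_{j,n}$. Their limit $\Omega_i$ is
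the space of \emph{choice hierarchies}, and we write
$\zeta_{i,n}:\Omega_i\to\Omega_{i,n}$ for its projections. Level $0$ carries
no information, and level $1$ is $\Gamma A_j$. The first half of the main
theorem reads as follows.

\begin{theorem}\label{iso}
There is a unique function $\mu_i:\Omega_i\to\Gamma(A_j\times\Omega_j)$ with
$\Gamma\bar\zeta_{j,n}\circ\mu_i=\zeta_{i,n+1}$ for all $n$, and it is an
isomorphism.
\end{theorem}

\begin{definition}
The \emph{universal choice structure} is
$\U=(\Omega_i,\Omega_j,\mu_i,\mu_j)$.
\end{definition}

\subsection{Universality of the universal choice structure}

The second half justifies the name.

\begin{theorem}\label{terminal}
Every choice structure $\X$ has exactly one morphism $\upsilon:\X\to\U$.
\end{theorem}

This morphism sends each type to the hierarchy that it generates. For if
$\upsilon_{i,n}=\zeta_{i,n}\circ\upsilon_i$, then composing the morphism
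equation with $\Gamma\bar\zeta_{j,n}$ gives the usual recursion
$\upsilon_{i,n+1}=\Gamma\bar\upsilon_{j,n}\circ\theta_i$.

\subsection{Non-redundancy of the universal choice structure}\label{nonred}

\begin{definition}
Let $\X$ be a choice structure. A pair $(\alg_i,\alg_j)$ of subalgebras of
the algebras of $T_i$ and $T_j$ is \emph{closed} if, for both players,
$\alg_i$ contains $\theta_i^{-1}[B^K_L]$ for all menus $L\subseteq K$ on
$A_j\times(T_j,\alg_j)$. The events in the least closed pair are
\emph{observable}. The structure is \emph{non-redundant} if any two distinct
types of a player are separated by an observable event.
\end{definition}

\begin{proposition}\label{observable}
The least closed pair exists, and the observable events of $T_i$ are the
preimages under $\upsilon_i$ of the events of $\Omega_i$. The structure $\X$
is non-redundant if and only if $\upsilon_i$ and $\upsilon_j$ are injective.
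\end{proposition}

In particular $\U$ is non-redundant, since its morphism to itself is the
identity.

\section{Embedding preference structures}\label{preferences}

We use the version of the preference hierarchies of \cite{DT} that is given
in \cite[Section~4]{GM}, where preferences are partial orders. We record an
order by its strict part. Thus $\Pi X$ is the space of irreflexive
transitive relations $\prec$ on the acts on $X$, with the algebra generated
by the sets $\{{\prec}\mid f\prec g\}$. For measurable $\varphi:X\to Y$, the
order $\Pi\varphi({\prec})$ ranks $f$ below $g$ if and only if
$f\circ\varphi\prec g\circ\varphi$.\footnote{In \cite{GM} the weak order is
pulled back instead, which can destroy antisymmetry when $\varphi$ is not
onto. The two definitions agree when $\varphi$ is onto. The coherence maps
and projections below are onto (Appendix~\ref{proof embedding}), so the
hierarchies are the same.} Maximization is the function
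$\lambda:\Pi X\to\Gamma X$ given by
\[
 \lambda({\prec})(K)=\{f\in K\mid f\prec g\mbox{ for no }g\in K\}.
\]
It is measurable because the choice from $K$ depends on finitely many
comparisons.

Define $\Omega'_{i,n}$, $\xi'_{i,n}$, $\Omega'_i$ and $\zeta'_{i,n}$ as in
Section~\ref{hierarchies}, with $\Pi$ for $\Gamma$. We check in the appendix
that there is a unique measurable
$\mu'_i:\Omega'_i\to\Pi(A_j\times\Omega'_j)$ with
$\Pi\bar\zeta'_{j,n}\circ\mu'_i=\zeta'_{i,n+1}$ for all $n$. These data form
the universal preference structure $\U'$, and maximization turns it into the
choice structure
$\lambda(\U')=(\Omega'_i,\Omega'_j,\lambda\circ\mu'_i,\lambda\circ\mu'_j)$.

\begin{theorem}\label{embedding}
The morphism $\upsilon:\lambda(\U')\to\U$ maps $\Omega'_i$ and $\Omega'_j$
isomorphically onto subspaces of $\Omega_i$ and $\Omega_j$.
\end{theorem}

\section{Discussion}\label{discussion}

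\subsection{Comparison with the coalgebraic proof}

The proof in \cite{GM} has three preservation results: $\Gamma$ preserves
surjections, forming acts turns limits of surjections into colimits, and
forming choice functions turns colimits into limits. The last is its longest
step. There menus are lifted to finite levels, and different lifts have to be
reconciled. Terminality then takes separate verifications that the generated
sequences are coherent, that they give a morphism, and that the morphism is
unique.

In our proof, Lemma~\ref{answers} makes every level a powerset and every
coherence map a restriction, so passing to the limit is taking a union. Only
the finite dependence of acts still needs an argument. The three
verifications for terminality are replaced by one recursion. Coherence is
automatic, since every set of questions is a hierarchy, and the morphism
equation itself defines the morphism.

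The general preservation theorem \cite[Theorem~4]{GM} is therefore not
needed. It too has a short proof in terms of questions, which we include.

\begin{proposition}\label{limits}
Let $X$, with projections $\zeta_n$, be the limit of measurable surjections
$\xi_n:X_{n+1}\to X_n$. Then $C\mapsto(\Gamma\zeta_n(C))_n$ is an
isomorphism from $\Gamma X$ to the limit of the $\Gamma\xi_n$.
\end{proposition}

\subsection{The role of the assumptions}

The proof rests on two features of the framework of \cite{GM}. First, choice
functions obey no axioms, not even $C(K)\neq\emptyset$. This makes the
answers independent of each other. Second, menus and ranges of acts are
finite, and events form algebras rather than $\sigma$-algebras. This makes
each question depend on finitely many answers. Finiteness of $Z$, $A_i$ or
$A_j$ is used nowhere.

\appendix

\section{Overview of the appendix}

\textit{The main theorem:} Appendix~\ref{gamma} proves two lemmas about
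questions. Appendices~\ref{proof iso} and~\ref{proof terminal} deduce
Theorems~\ref{iso} and~\ref{terminal} from these and from (P1) and (P2).

\textit{The further results:} Appendices~\ref{proof nonred}
and~\ref{further} prove the remaining statements. The main theorem does not
depend on them.

\section{Properties of $\Gamma$}\label{gamma}

\subsection{Choice functions are sets of questions}

A \emph{question} on a space $X$ is a pair $q=(f,K)$, where $K$ is a menu on
$X$ and $f\in K$. Let $QX$ be the set of these questions. For measurable
$\varphi:X\to Y$ and $q=(f,K)\in QY$, put
$q\circ\varphi=(f\circ\varphi,K\circ\varphi)\in QX$.

\begin{lemma}\label{answers}
The function $C\mapsto\{(f,K)\mid f\in C(K)\}$ is an isomorphism
$\Gamma X\to\Pow(QX)$. If we identify these spaces, then
\begin{equation}\label{pull}
 q\in\Gamma\varphi(C)\quad\mbox{iff}\quad q\circ\varphi\in C .
\end{equation}
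\end{lemma}
\begin{proof}
The inverse sends $x\subseteq QX$ to the choice function
$K\mapsto\{f\in K\mid(f,K)\in x\}$. The algebras correspond because
\[
 \{C\mid f\notin C(K)\}=B^K_{K\setminus\{f\}}
 \qquad\mbox{and}\qquad
 B^K_L=\bigcap_{f\in K\setminus L}\{C\mid f\notin C(K)\}.
\]
Finally, \eqref{pull} restates the definition of $\Gamma\varphi$.
\end{proof}

We make this identification from now on. By \eqref{pull}, $\Gamma\varphi$ is
measurable, and $\Gamma$ respects identities and composition, hence also
isomorphisms.

\subsection{A question depends on finitely many coordinates}

For a space $A$ and a set $S$, write $A[S]=Q(A\times\Pow S)$, so that
$\Gamma(A\times\Pow S)=\Pow(A[S])$.

\begin{lemma}\label{finite}
For $D\subseteq S$, the function $q\mapsto q\circ\bar r_D$ from $A[D]$ to
$A[S]$ is injective. Every element of $A[S]$ is in its image for some finite
$D$.
\end{lemma}
\begin{proof}
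The inclusion $e:\Pow D\to\Pow S$ is measurable and $r_D\circ e=\id$. So
$q=(q\circ\bar r_D)\circ\bar e$ for $q\in A[D]$, which gives injectivity.

Let $q=(f,K)\in A[S]$. The acts in $K$ have finitely many fibres in all.
Write each as a finite Boolean combination of sets $E\times\Pow S$ and
$A\times\{x\mid s\in x\}$, and let $D$ be the finite set of those $s$ that
occur. Then $g(a,x)=g(a,x\cap D)$ for all $g\in K$ and all $(a,x)$. Hence
$q=(q\circ\bar e)\circ\bar r_D$.
\end{proof}

As one does for polynomials, we identify a question with the same question
in more variables. That is, we treat these injections as inclusions
$A[D]\subseteq A[S]$. This is consistent, because a composite of
restrictions is a restriction.\footnote{The inclusions can be made literal
by renaming. Call $D\subseteq S$ a support of $(f,K)\in A[S]$ if
$g(a,x)=g(a,x\cap D)$ for all $g\in K$ and all $(a,x)$. There is a finite
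support, and the intersection of two supports is a support, so there is a
least support $D$. Name the question by $D$ together with its restriction to
$A\times\Pow D$. Distinct elements of $A[S]$ get distinct names, and the
injections preserve names.} With this convention \eqref{pull} reads
$\Gamma\bar r_D(C)=C\cap A[D]$. So $\Gamma$ takes restrictions to
restrictions:
\begin{equation}\label{restrict}
 \Gamma\bar r_D=r_{A[D]} .
\end{equation}

\section{Proofs for Section~\ref{structures}}

\subsection{Theorem~\ref{iso}}\label{proof iso}

Define the questions for each player by
\[
 S_{i,0}=\emptyset,\qquad S_{i,n+1}=A_j[S_{j,n}],\qquad
 S_i=\bigcup_n S_{i,n}.
\]
The sets $S_{i,n}$ increase with $n$, since $S_{i,0}$ is empty and
$S\mapsto A[S]$ preserves inclusions. By induction, Lemma~\ref{answers}
identifies $\Omega_{i,n}$ with $\Pow S_{i,n}$, and \eqref{restrict}
identifies $\xi_{i,n}$ with the restriction to $S_{i,n}$. So (P2) identifies
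$\Omega_i$ with $\Pow S_i$, and $\zeta_{i,n}$ with the restriction to
$S_{i,n}$.

Every finite subset of $S_j$ lies in some $S_{j,n}$. Lemma~\ref{finite}
therefore gives
\[
 A_j[S_j]=\bigcup_n A_j[S_{j,n}]=\bigcup_n S_{i,n+1}=S_i ,
\]
and so
\[
 \Gamma(A_j\times\Omega_j)=\Pow(A_j[S_j])=\Pow S_i=\Omega_i
\]
as spaces. By \eqref{restrict}, the condition on $\mu_i$ in the theorem says
that $\mu_i(x)\cap S_{i,n+1}=x\cap S_{i,n+1}$ for all $x$ and $n$. Its one
solution is the identity of $\Pow S_i$, which is an isomorphism. \qed

\subsection{Theorem~\ref{terminal}}\label{proof terminal}

By (P1), a measurable function $\upsilon_i:T_i\to\Pow S_i$ amounts to an
arbitrary family of events $E_{i,q}=\{t\mid q\in\upsilon_i(t)\}$ for
$q\in S_i$. Since $\mu_i$ is the identity, \eqref{pull} turns the morphism
equation into
\begin{equation}\label{morphism}
 E_{i,q}=\{t\in T_i\mid q\circ\bar\upsilon_j\in\theta_i(t)\}
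 \qquad\mbox{for all }q\in S_i .
\end{equation}
Each $q\in S_i$ lies in $S_{i,n+1}\setminus S_{i,n}$ for exactly one $n$. It
is then a question on $A_j\times\Pow S_{j,n}$, so its equation reads
\begin{equation}\label{recursion}
 E_{i,q}=\{t\in T_i\mid q\circ\bar\upsilon_{j,n}\in\theta_i(t)\},
\end{equation}
where $\upsilon_{j,n}:T_j\to\Pow S_{j,n}$ is the function given by the
events $E_{j,s}$ with $s\in S_{j,n}$.

This is a definition by recursion on $n$. Suppose that the events indexed by
$S_{i,n}$ and $S_{j,n}$ have been defined; for $n=0$ there are none. Then
$\upsilon_{j,n}$ is measurable by (P1), so $q\circ\bar\upsilon_{j,n}$ is a
question on $A_j\times T_j$. The right side of \eqref{recursion} is thus
defined, and it is an event because $\theta_i$ is measurable. Hence the
equations have exactly one solution. \qed

\subsection{Proposition~\ref{observable}}\label{proof nonred}

The further results use a factorization fact, which is
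\cite[Lemma~4]{GM}.

\begin{lemma}\label{factor}
Let $\varphi:X\to Y$ be measurable and let $f$ be an act on $X$ whose fibres
are preimages of events under $\varphi$. Then $f=f'\circ\varphi$ for some
act $f'$ on $Y$.
\end{lemma}
\begin{proof}
Let $z_1,\dots,z_m$ be the values of $f$, with fibres
$\varphi^{-1}[E_1],\dots,\varphi^{-1}[E_m]$. Put $f'(y)=z_k$ for the least
$k$ with $y\in E_k$, and let $f'$ be constant outside $\bigcup_k E_k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{observable}]
We follow the outline of \cite[Proposition~6]{GM}. By the two identities in
the proof of Lemma~\ref{answers}, a pair is closed exactly if, for both
players, $\alg_i$ contains $\{t\mid p\in\theta_i(t)\}$ for every question
$p$ on $A_j\times(T_j,\alg_j)$. Let $\I_i$ be the algebra of preimages of
events under $\upsilon_i$. It is generated by the $E_{i,q}$. Induction along
\eqref{recursion} shows that every closed pair contains all the $E_{i,q}$,
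and hence contains $(\I_i,\I_j)$.

Conversely, every event of $A_j\times(T_j,\I_j)$ is the preimage of an event
under $\bar\upsilon_j$, since the generators are. By Lemma~\ref{factor},
every question $p$ on this space equals $q\circ\bar\upsilon_j$ for some
$q\in A_j[S_j]=S_i$. Then $\{t\mid p\in\theta_i(t)\}=E_{i,q}$ by
\eqref{morphism}. So $(\I_i,\I_j)$ is closed.

Finally, $\I_i$ separates $t$ and $t'$ if and only if some $E_{i,q}$ does,
that is, if and only if $\upsilon_i(t)\neq\upsilon_i(t')$.
\end{proof}

\section{Proofs for Sections~\ref{preferences} and~\ref{discussion}}
\label{further}

\subsection{Theorem~\ref{embedding}}\label{proof embedding}

We first construct $\mu'_i$. The constant function $\sigma_{i,0}$ whose
value is the empty order is a measurable right inverse of $\xi'_{i,0}$.
Since $\Pi$ respects identities and composition,
$\sigma_{i,n+1}=\Pi\bar\sigma_{j,n}$ is a measurable right inverse of
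$\xi'_{i,n+1}$. So the coherence maps, and with them the projections, are
onto.

Put $p_n=\bar\zeta'_{j,n}$. The algebras of preimages of events under the
$p_n$ increase with $n$, so their union is the algebra of
$A_j\times\Omega'_j$. By Lemma~\ref{factor}, each act on this space has the
form $f\circ p_n$ for every large $n$, and $f$ is unique because $p_n$ is
onto. For $o=(o_n)_n\in\Omega'_i$ the condition on $\mu'_i$ says that
\[
 (f\circ p_n,g\circ p_n)\in\mu'_i(o)\quad\mbox{iff}\quad(f,g)\in o_{n+1}.
\]
The prescriptions at levels $n$ and $n+1$ agree, because
$p_n=\bar\xi'_{j,n}\circ p_{n+1}$ and $o_{n+1}=\Pi\bar\xi'_{j,n}(o_{n+2})$.
They therefore define a unique relation $\mu'_i(o)$. It is irreflexive and
transitive, since any three acts come from a common level. The displayed
equivalence also shows that $\mu'_i$ is measurable.

Now let $\theta_i=\lambda\circ\mu'_i$. For acts $f,g$ on
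$A_j\times\Omega'_{j,n}$ we have
\[
 (f,g)\in o_{n+1}\quad\mbox{iff}\quad
 f\circ p_n\notin\theta_i(o)(\{f\circ p_n,g\circ p_n\}).
\]
So if $\zeta'_{j,n}$ is measurable for the algebra of observable events,
then so is $\zeta'_{i,n+1}$. The projections to level $0$ are constant, and
by induction every event of $\Omega'_i$ is observable. These events separate
distinct hierarchies. By Proposition~\ref{observable}, $\upsilon_i$ is
injective and every event of $\Omega'_i$ is the preimage of an event of
$\Omega_i$. Thus $\upsilon_i$ is an isomorphism onto its image. \qed

\subsection{Proposition~\ref{limits}}

Each $\zeta_n$ is onto, because a point of $X_n$ can be lifted one level at
a time. So $q\mapsto q\circ\zeta_n$ identifies $QX_n$ with a subset $R_n$ of
$QX$. Since $\zeta_n=\xi_n\circ\zeta_{n+1}$, these subsets increase, and by
\eqref{pull} both $\Gamma\xi_n$ and $\Gamma\zeta_n$ become restrictions to
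$R_n$. Every event of $X$ is the preimage of an event under $\zeta_n$ for
all large $n$, so $QX=\bigcup_n R_n$ by Lemma~\ref{factor}. The claim is now
(P2). \qed

\end{document}
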